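\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Quantum invariants of handlebody-knots\\ are derived from fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

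\maketitle

\begin{abstract}
A quantum invariant of handlebody-links is one given by a monoidal functor from handlebody-tangles to finite-dimensional vector spaces.
We determine the structure of all such invariants in genus at least two.
Over an algebraically closed field of any characteristic, each is a finite sum of rescaled invariants of connected \'etale algebras in a braided fusion category.
In characteristic zero, the functors of a given dimension involve only finitely many of these \'etale invariants, and their values are algebraic numbers.
Thus handlebody-knots of higher genus have no functorial analogue of the Jones polynomial.
We also construct two inequivalent handlebody-knots of genus three on which all quantum invariants agree.
\end{abstract}

\section{Introduction}

By a \textit{handlebody-link} we mean a finite family of disjoint handlebodies of positive genus in $S^3$, considered up to ambient isotopy.
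One with a single component is a \textit{handlebody-knot}; in genus one this is the same thing as a knot.
Our purpose is to find out which invariants of handlebody-links can be obtained by the functorial method of quantum topology, and how strong they are.

The subject goes back to Suzuki~\cite{Suzuki70}, and Ishii~\cite{Ishii08} reduced it to the study of diagrams of trivalent graphs under local moves.
Ishihara and Ishii~\cite{IshiharaIshii12} used these moves to define operator invariants.
Ishii and Masuoka~\cite{IshiiMasuoka} showed that braided functors on the category $\cT$ of handlebody-tangles correspond to quantum-commutative quantum-symmetric algebras, and found such algebras in unimodular Hopf algebras.
Shimizu~\cite{Shimizu17} extended their examples to unimodular finite tensor categories.
For links, functors of this kind are plentiful, and quantum groups give families of them whose values are polynomials in $q$.
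For higher genus, the examples just mentioned all rest on something finite, and so does the construction of Mizusawa and Murakami~\cite{MizusawaMurakami} at roots of unity.
Two questions arise.
Is there a functor on $\cT$ which plays the part of the Jones polynomial?
Do the functors on $\cT$, taken together, classify handlebody-knots?

We answer both in the negative by proving a structure theorem (Theorem~\ref{thm:main}).
Let $F$ be any monoidal functor from $\cT$ to vector spaces, with $\dim F(1)=N$.
We assume nothing about units, semisimplicity or the characteristic.
Then there are a braided fusion category, connected \'etale algebras $A_1,\dots,A_s$ in it with $s\le N$, and non-zero scalars $h_i$, such that
\[ F(H)=\sum_{i=1}^s h_i^{\,g-1}\,\langle H;A_i\rangle \]
for every handlebody-knot $H$ of genus $g\ge2$.
Here $\langle H;A_i\rangle$ is the invariant derived from $A_i$.
The $A_i$ can also be realized as modules over a finite-dimensional ribbon Hopf algebra.
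In characteristic zero only finitely many invariants $\langle\,\cdot\,;A_i\rangle$ occur for a given $N$ (Theorem~\ref{thm:rigid}), so a parameter can enter $F(H)$ only through the factors $h_i^{g-1}$.
In every characteristic, $F$ cannot separate handlebody-knots which become equivalent after trivial handles are added.
This leads to one pair of handlebody-knots which no functor distinguishes (Theorem~\ref{thm:pair}).

We note some related work.
For unknotted handlebodies and symmetric categories, the shape of the formula above is known from the work of Khovanov, Ostrik and Kononov~\cite{KOK} on commutative Frobenius algebras in abelian categories.
\'Etale algebras appear in three-dimensional field theory as the data of domain walls; see~\cite{KMRS}.
The passage from semisimplicity to invariance under stabilization is in the spirit of Reutter's theorem on $4$-manifolds~\cite{Reutter}, where semisimplicity is a hypothesis.
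Our main tools are Skryabin's freeness argument~\cite{Skryabin07}, semisimplification~\cite{EO} and Ocneanu rigidity~\cite{ENO}.

The plan is the following.
In Section~2 we fix our terms and state the main theorem.
In Section~3 we reduce an arbitrary algebra to simple ones.
In Section~4 we prove that a simple algebra gives the zero invariant unless it is \'etale up to a scalar.
In Section~5 we bound the category generated by the remaining algebras and finish the proof.
Sections~6 and~7 contain the two applications.

\section{Representations of the category of handlebody-tangles}

We work over an algebraically closed field $k$.
A \textit{tensor category} is a locally finite $k$-linear abelian rigid monoidal category with $\operatorname{End}(\one)=k$.
It is a \textit{fusion category} if it is semisimple with finitely many simple objects.
See~\cite{EGNO} for these notions.

The objects of $\cT$ are the integers $n\ge0$, and its morphisms are handlebody-tangles~\cite[Section~2]{IshiiMasuoka}.
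They are drawn, from bottom to top, as diagrams of trivalent graphs, with circle components allowed.
In such a diagram we may remove a curl, twist the edges at a vertex, and slide the end of an edge along the graph.
Thus $\cT$ is a ribbon category, in which the object $1$ is self-dual and has trivial twist.

\begin{definition}
A \textit{representation} of $\cT$ is a strong monoidal functor $F$ from $\cT$ to finite-dimensional vector spaces.
Its \textit{dimension} is $\dim F(1)$.
The function $H\mapsto F(H)\in k$ on handlebody-links is called a \textit{quantum invariant}.
\end{definition}

The functor is not required to be braided; the crossing goes to some solution of the Yang--Baxter equation.
In particular, the invariants $F_A$ which \cite{IshiiMasuoka} derives from Hopf algebras are quantum invariants.

\begin{definition}[\cite{IshiiMasuoka}]
A \textit{quantum-commutative quantum-symmetric algebra}, or \textit{QCQS algebra}, in a category with braiding $c$ is an object $A$ with an associative product $m$ and a self-duality $\ev:A\otimes A\to\one$, $\coev:\one\to A\otimes A$, such that
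\[ \ev\circ(m\otimes\id)=\ev\circ(\id\otimes m),\qquad
m\circ c_{A,A}=m,\qquad \ev\circ c_{A,A}=\ev. \]
It need not have a unit.
\end{definition}

Let $H=K_1\cup\dots\cup K_l$ be a handlebody-link, and color each $K_j$ by a QCQS algebra $A_j$ in one braided tensor category.
Reading a diagram of $H$ as a composite of products, dualities and braidings gives a scalar
\[ \langle H;A_1,\dots,A_l\rangle. \]
It does not depend on the diagram.
Indeed, each local move either follows from the naturality of the braiding or takes place in one component, where \cite[Section~3]{IshiiMasuoka} applies.

Put $\Delta=(m\otimes\id)\circ(\id\otimes\coev):A\to A\otimes A$.
The \textit{handle operator} $h=m\circ\Delta$ is the multiplication by $m\circ\coev:\one\to A$.
Inserting it in an edge adds a trivial handle to the component; for a handlebody-knot $H$ we denote the result by $H\#O$.
If $h=\id$, then $m\circ\coev$ is a unit and $A$ is separable.
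In this paper a \textit{connected \'etale algebra} means a QCQS algebra with $h=\id$ and $\dim\Hom(\one,A)=1$.

\begin{remark}\label{rem:scale}
Replace $\ev$ and $\coev$ by $a\cdot\ev$ and $a^{-1}\coev$, where $0\ne a\in k$.
Then $h$ is divided by $a$, and the invariant is multiplied by $a^{1-g}$ for each component of genus $g$ colored by $A$.
\end{remark}

Here is our main result. Its proof is completed in Section~5.

\begin{theorem}\label{thm:main}
Let $F$ be a representation of $\cT$ of dimension $N$.
There exist a braided fusion category $\cF$, connected \'etale algebras $A_1,\dots,A_s$ in $\cF$ (possibly $s=0$), and non-zero scalars $h_1,\dots,h_s$ with the following properties.
\begin{itemize}
\item[(1)] For every handlebody-link $H$ whose components have genera $g_1,\dots,g_l\ge2$,
\begin{equation}\label{eq:main}
F(H)=\sum_{i_1,\dots,i_l=1}^s h_{i_1}^{\,g_1-1}\cdots h_{i_l}^{\,g_l-1}\,
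\langle H;A_{i_1},\dots,A_{i_l}\rangle .
\end{equation}
\item[(2)] If $N\ge1$, then $\sum_i\FPdim A_i\le N$ and $\FPdim\cF\le N^{2N}$.
\item[(3)] The same invariants $\langle H;A_{i_1},\dots,A_{i_l}\rangle$ are derived from connected \'etale algebras, of total dimension at most $N$, in the category of modules over a finite-dimensional ribbon Hopf algebra.
\end{itemize}
\end{theorem}

\begin{example}\label{ex:genus-one}
The condition on the genus is needed.
Take the tensor product of the vertex models for the Kauffman bracket at $q$ and at $q^{-1}$.
The framing factors cancel, and with $m=0$ we obtain a representation of dimension $4$.
On a knot it gives the product of the unreduced Jones polynomials of the knot and of its mirror image.
In higher genus it gives zero.
\end{example}

Our first step is to place a representation in an abelian category.
An algebra is \textit{residually finite-dimensional} if its ideals of finite codimension have zero intersection.

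\begin{lemma}\label{lem:envelope}
For every representation $F$ there is a residually finite-dimensional Hopf algebra $L$ with bijective antipode such that the following holds.
The category $\cB$ of finite-dimensional right $L$-comodules is ribbon, $A=F(1)$ is a QCQS algebra in $\cB$ with twist $\theta_A=\id$, and $F(H)=\langle H;A,\dots,A\rangle$.
\end{lemma}

\begin{proof}
Tannaka reconstruction~\cite[Section~9.4]{Majid} gives the coend $L'$ of $F$.
Since $\cT$ is ribbon, $L'$ is a Hopf algebra with a coquasitriangular form $r$ and a pivotal character, and $F$ lifts to a ribbon functor into $L'$-comodules.
Let $J$ be the annihilator in $L'$ of the finite dual $(L')^\circ$.
This is a Hopf ideal, and $L=L'/J$ is residually finite-dimensional.
The pivotal character and all the functionals $r(x,\cdot)$, $r(\cdot,x)$ belong to $(L')^\circ$.
Hence the ribbon structure descends to $L$.
The antipode of a coquasitriangular Hopf algebra is bijective.
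\end{proof}

From now on $L$ and $\cB$ are as in this lemma.

\section{Isotropic ideals}

Let $A$ be a QCQS algebra in any braided tensor category.
Ideals are understood to be subobjects.
For an ideal $I$, let $I^\perp$ be its orthogonal with respect to $\ev$.
The left and right orthogonals agree, because $\ev\circ c_{A,A}=\ev$.
The first identity in the definition of a QCQS algebra shows that $I^\perp$ is an ideal and that $I\cdot I^\perp=I^\perp\cdot I=0$.
We call $I$ \textit{isotropic} if $I\subset I^\perp$.
In this case $I^\perp/I$ is again a QCQS algebra.
This reduction is familiar from Lie algebras with an invariant form~\cite{MedinaRevoy}.

\begin{lemma}\label{lem:isotropic}
Let $I$ be an isotropic ideal of $A$.
\begin{itemize}
\item[(1)] Let $T$ be a colored handlebody-tangle with no bottom end and one top end, and suppose that the component containing this end is colored by $A$.
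Then its value $\one\to A$ factors through $I^\perp$.
\item[(2)] Suppose that a component $K$ of a colored handlebody-link has genus at least $2$ and color $A$.
Then the invariant is unchanged if $K$ is recolored by $I^\perp/I$.
\end{itemize}
\end{lemma}

\begin{proof}
Filter the color of the distinguished component by
\[ A^{(-1)}=A\ \supset\ A^{(0)}=I^\perp\ \supset\ A^{(1)}=I\ \supset\ A^{(2)}=0 . \]
Put $\one$ and the colors of the other components in degree $0$.
The filtration is self-dual, so $\ev$ and $\coev$ are filtered morphisms.
The braidings are filtered by naturality.
The product is filtered, since $I$ and $I^\perp$ are ideals which annihilate each other.
Hence the value of any diagram is a filtered morphism, and Part~1 follows.

Taking the associated graded object is a monoidal functor which does not change endomorphisms of $\one$.
So in Part~2 we may recolor $K$ by
\[ \operatorname{gr}A=(I^\perp/I)\oplus Y,\qquad Y=I\oplus A/I^\perp . \]
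The two summands are orthogonal.
From $AI\subset I$, $AI^\perp\subset I^\perp$ and $II^\perp=0$ we see that the only non-zero part of $\operatorname{gr}m$ is the product of $I^\perp/I$.
The graph representing $K$ is connected and has a vertex, since its genus is at least $2$.
Thus every edge of it ends at a vertex, and the summand $Y$ contributes nothing.
\end{proof}

We call $A$ \textit{simple} if $m\ne0$ and its only ideals are $0$ and $A$.
Then $A^2=A$.

\begin{proposition}\label{prop:simple}
Let $A$ be a QCQS algebra in $\cB$.
There are simple QCQS algebras $A_1,\dots,A_r$, each a subquotient of $A$, with $\sum_i\dim A_i\le\dim A$, such that
\[ \langle H;\dots,A,\dots\rangle=\sum_{i=1}^r\langle H;\dots,A_i,\dots\rangle \]
whenever the indicated component has genus at least $2$.
\end{proposition}

\begin{proof}
We use induction on $\dim A$.
If $m=0$, take $r=0$.
If $A$ has a non-zero isotropic ideal, apply Lemma~\ref{lem:isotropic}~(2).
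Otherwise $J\cap J^\perp=0$ for every ideal $J$, so that $A=J\oplus J^\perp$ is an orthogonal direct product of QCQS algebras.
In each non-zero term of the expansion of a diagram, all edges of a connected graph then carry the same factor.
So the invariant is the sum of those for $J$ and $J^\perp$.
This reduces the dimension unless $A$ is simple.
\end{proof}

\section{Simple quantum-commutative quantum-symmetric algebras}

A simple QCQS algebra may have zero handle operator.
The exterior algebra on two generators, as a module over $osp(1|2)$, is an example~\cite{KOK}.
We will show that all such algebras give the zero invariant.
The method is to move the algebra to another braided category, where it acquires an isotropic ideal.

The next lemma and its proof are due to Skryabin~\cite{Skryabin07}.
We include the short argument for the case that we need.
For a finite-dimensional unital algebra $R$, a finite-dimensional right module $M$ and a maximal ideal $P$, put
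\[ r_P(M)=\dim(M/MP)/\dim(R/P). \]

\begin{lemma}\label{lem:Skryabin}
Let $R$ be a unital algebra in $\cB$, and $M$ a right $R$-module in $\cB$.
Let $P$ be a maximal ideal of the underlying algebra for which $r_P(M)$ is largest.
If $P$ contains no non-zero ideal of $R$ in $\cB$, then some $M^{\oplus l}$, $l>0$, is free as an ordinary $R$-module.
\end{lemma}

\begin{proof}
Replacing $M$ by some $M^{\oplus l}$, we may assume that $n=r_P(M)$ is an integer.
By the choice of $P$, the module $M$ has $n$ generators $e_1,\dots,e_n$, and $M/MP$ is free of rank $n$ over $R/P$.
Write $\varrho(x)=x_{(0)}\otimes x_{(1)}$ for the coactions, and $S$ for the antipode.
Since $x\otimes1=\varrho(x_{(0)})(1\otimes S(x_{(1)}))$, the elements $\varrho(e_i)$ generate $M\otimes L$ over $R\otimes L$.
Their images generate the free module $(M/MP)\otimes L$ of rank $n$ over $(R/P)\otimes L$.
This ring is residually finite-dimensional, so a square matrix over it with a one-sided inverse is invertible.
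Hence the images form a basis.

If $\sum_ie_ix_i=0$, then $\sum_i\varrho(e_i)\varrho(x_i)=0$, and so every $x_i$ lies in $\varrho^{-1}(P\otimes L)$.
This is an ideal and a subcomodule of $R$ contained in $P$, so it is zero.
\end{proof}

For a unital commutative algebra $A$ in $\cB$, let $\cC=\cB_A$ be the category of right $A$-modules in $\cB$.
The braiding makes each of them a bimodule, and $\cC$ is monoidal under $\otimes_A$ with unit $A$.
The functor $X\mapsto X\otimes A$ lifts to a braided monoidal functor from $\cB$ to the Drinfeld center $\cZ(\cC)$.
See~\cite{KO} and \cite[Section~8.8]{EGNO}.

\begin{proposition}\label{prop:unital}
Let $A$ be a simple QCQS algebra in $\cB$.
Then $A$ has a unit $\eta$, we have $\Hom(\one,A)=k\eta$, and $\cC$ is a tensor category.
\end{proposition}

\begin{proof}
Let $R=k\oplus A$ be obtained by adjoining a unit, and let $M=A$.
Choose $P$ with $r_P(M)$ largest.
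Since $A^2=A$, we have $r_A(M)=0$, and so $P\ne A$.
For the same reason no $M^{\oplus l}$ is free.
By Lemma~\ref{lem:Skryabin}, $P$ contains a non-zero ideal $J$ in $\cB$.
As $A$ is simple, $J\cap A=0$.
Hence $R=A\times J$, and $A$ is unital.
A non-zero element of $\Hom(\one,A)$ is central and generates a non-zero ideal, so it is invertible.
This gives $\Hom(\one,A)=k\eta$.

Now apply the lemma to $R=A$, and its analogue for left modules, which is obtained by passing to $L^{\mathrm{op}}$.
Every object of $\cC$ is projective as an ordinary $A$-module on each side.
It therefore has both duals as a bimodule in $\cB$.
It is a quotient of some $X\otimes A$, so these duals are sub-bimodules of the duals of $X\otimes A$, and belong to $\cC$.
Finally, $\cC$ is abelian and its unit object has endomorphism ring $\Hom(\one,A)=k$.
\end{proof}

In particular, the handle operator of a simple QCQS algebra in $\cB$ is a scalar.
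We also have $\ev=\varepsilon\circ m$, where $\varepsilon=\ev\circ(\eta\otimes\id)$.

We recall the semisimplification theorem~\cite[Theorem~2.6]{EO}.
Let $\mathcal{P}$ be a full rigid monoidal subcategory of a tensor category, closed under direct sums and summands, and suppose that $\mathcal{P}$ has a spherical structure.
A morphism $f$ is \textit{negligible} if $\operatorname{tr}(fg)=0$ for all $g$.
Then the quotient of $\mathcal{P}$ by the negligible morphisms is a semisimple tensor category, and its simple objects are the indecomposables of non-zero categorical dimension.
The theorem requires that nilpotent endomorphisms have trace zero.
This holds because the trace is additive along the filtration by the kernels of their powers.

\begin{lemma}\label{lem:center}
Let $\cS$ be a semisimple tensor category, and $E$ a unital QCQS algebra in $\cZ(\cS)$ with $h=0$.
Suppose that there is a morphism of unital algebras $\chi:E\to\one$ in $\cS$.
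Then $E$ has a non-zero isotropic ideal in $\cZ(\cS)$.
\end{lemma}

\begin{proof}
Let $\sigma_V:E\otimes V\to V\otimes E$ be the half-braiding.
The morphisms
\[ \chi_V=(\id_V\otimes\chi)\circ\sigma_V:E\otimes V\to V \]
define an action of $E$ on every $V\in\cS$, natural in $V$.
Let $J\subset E$ be the intersection of the kernels of the corresponding algebra morphisms $E\to V\otimes V^*$.
It is an ideal in $\cS$.
The identity
\[ \chi_{W\otimes V}=(\id_W\otimes\chi_V)\circ(\sigma_W\otimes\id_V) \]
shows that $\sigma_W(J\otimes W)\subset W\otimes J$ for every $W$.
By rigidity these restrictions are invertible.
So $J$ is an ideal in $\cZ(\cS)$, and $J\cap J^\perp$ is an isotropic ideal.

Define $z:\one\to E$ in $\cS$ by $\ev\circ(z\otimes\id)=\chi$.
It is non-zero.
As $\chi=\chi_{\one}$ vanishes on $J$, the morphism $z$ factors through $J^\perp$.
Since $\chi$ is multiplicative, we have $m\circ(z\otimes\id)=z\circ\chi$ and
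\[ \chi\circ z=(\chi\otimes\chi)\circ\coev=\chi\circ m\circ\coev=0 . \]
Thus $z$ has square zero in $E$.
It acts on each simple $V$ by a scalar of square zero, hence by zero.
By naturality and semisimplicity it acts by zero on every $V$.
So $z$ factors through $J$ as well.
\end{proof}

\begin{theorem}\label{thm:vanishing}
Let $A$ be a simple QCQS algebra in $\cB$ with $\theta_A=\id$.
If $h=0$ or $\varepsilon\circ\eta=0$, then every colored handlebody-link which has a component colored by $A$ has invariant zero.
\end{theorem}

\begin{proof}
Draw the link so that its highest point is a cap on that component, and replace this cap by a vertex with a free upper edge.
This is the horned tangle of \cite[Section~5]{IshiiMasuoka}.
By Proposition~\ref{prop:unital} its value is $v\eta$ for some $v\in k$, and the invariant of the link is $v\,\varepsilon\circ\eta$.
So we may assume $\varepsilon\circ\eta\ne0$ and $h=0$, and we have to show $v=0$.

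Let $\mathcal{P}\subset\cC$ consist of the summands of the modules $X\otimes A$, $X\in\cB$.
A module map $X\otimes A\to Y\otimes A$ is the same as a morphism $f:X\to Y\otimes A$ in $\cB$.
Its left and right duals differ by a full twist of the $A$-leg.
Since $\theta_A=\id$, the pivotal structure of $\cB$ induces one on $\mathcal{P}$; compare~\cite{KO}.
For $X=Y$ the left and right traces of the module map are multiples of $\eta$.
Composed with $\varepsilon$, they become the left and right traces of $(\id\otimes\varepsilon)\circ f$ in $\cB$, which agree.
As $\varepsilon\circ\eta\ne0$, the category $\mathcal{P}$ is spherical.

Let $\cS$ be its semisimplification.
Half-braidings descend to $\cS$, so $X\mapsto X\otimes A$ gives a $k$-linear braided monoidal functor $G:\cB\to\cZ(\cS)$.
Then $E=G(A)$ is a unital QCQS algebra with $h=0$.
The product $A\otimes A\to A$, regarded as a morphism from the free module $A\otimes A$ to the unit object of $\cC$, is a morphism of unital algebras.
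So its image is such a morphism $\chi:E\to\one$ in $\cS$.

By Lemma~\ref{lem:center}, $E$ has an isotropic ideal $I\ne0$.
Apply $G$ to the horned tangle.
Lemma~\ref{lem:isotropic}~(1) shows that $v\,G(\eta)$ factors through $I^\perp$.
But $I^\perp$ is a proper ideal and does not contain the unit.
Hence $v=0$.
\end{proof}

\section{The category generated by the \'etale part}

The algebras which survive Theorem~\ref{thm:vanishing} are \'etale up to a scalar.
To control their tensor powers we use a pigeonhole principle.
For the algebra of functions on a set of $N$ points, it says that among $N+1$ of these points two coincide.
The proof uses maximal slopes, as in the theory of Harder--Narasimhan filtrations.

\begin{proposition}\label{prop:depth}
Let $A$ be a QCQS algebra with $h=\id$ in a braided tensor category.
Let $\delta$ be a real function on objects which is additive on exact sequences, positive on non-zero objects, and satisfies $\delta(A\otimes X)=\lambda\,\delta(X)$ for a constant $\lambda$.
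Then for $n>\lambda$ the object $A^{\otimes n}$ embeds in a direct sum of copies of $A^{\otimes(n-1)}$.
\end{proposition}

\begin{proof}
For $i<j$ let $e_{ij}\in\operatorname{End}(A^{\otimes n})$ be the value of the following tangle.
It has $n$ vertical strands and one rung, which joins the $i$-th strand to the $j$-th and passes in front of those in between.
An IH-move on the rung shows that $e_{ij}$ factors through $A^{\otimes(n-1)}$.
So it suffices to prove that
\[ U_n=\bigcap_{i<j}\operatorname{Ker}e_{ij}\subset A^{\otimes n} \]
is zero for $n>\lambda$.
Note that $U_0=\one$, $U_1=A$ and $U_{n+1}\subset U_n\otimes A$.

For an object $W$ and a subobject $S\subset W\otimes U_n$, put
\[ S^+=(S\otimes A)\cap(W\otimes U_{n+1}). \]
When $U_n\ne0$, let $\rho_n$ be the supremum of $\delta(S^+)/\delta(S)$ over all $W$ and all $S\ne0$.
Then $0\le\rho_n\le\lambda$.
The proposition will follow from
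\begin{equation}\label{eq:drop}
\rho_n\le\rho_{n-1}-1\qquad(n\ge1,\ U_n\ne0).
\end{equation}

Let $\Delta_n$ denote $\Delta$ applied to the $n$-th strand.
We first show that, in computing $\rho_n$, it is enough to use those $S$ with
\begin{equation}\label{eq:stable}
\Delta_n(S)\subset S\otimes A .
\end{equation}
Let $\mu:A\otimes W\otimes A^{\otimes n}\to W\otimes A^{\otimes n}$ carry the leftmost strand behind $W$ and behind the next $n-1$ strands, and multiply it with the last one.
A strand attached from behind slides past a rung lying in front.
Therefore $\mu$ maps $A\otimes W\otimes U_n$ into $W\otimes U_n$, and $\mu\otimes\id_A$ maps $A\otimes W\otimes U_{n+1}$ into $W\otimes U_{n+1}$.

Given $S$, let $S_0$ and $S_1$ be the kernel and the image of $\mu$ on $A\otimes S$.
We regard $S_0$ as a subobject of $(A\otimes W)\otimes U_n$.
The morphism $\mu\otimes\id_A$ maps $A\otimes S^+$ into $S_1^+$ with kernel $S_0^+$.
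So the non-negative quantity $d(S)=\rho_n\delta(S)-\delta(S^+)$ satisfies
\[ d(S_1)\le\lambda\,d(S)-d(S_0)\le\lambda\,d(S). \]
Since $A$ is unital, $S_1\supset S$.
Hence $d(S_1)/\delta(S_1)\le\lambda\,d(S)/\delta(S)$, and the subobjects $S_1$ suffice to compute $\rho_n$.
By associativity $\mu(A\otimes S_1)\subset S_1$.
Now take a strand standing to the right of $S_1$, carry it behind $S_1$ to the far left, and apply $\mu$.
By the commutativity of $A$, the result is right multiplication on the $n$-th strand.
Thus $S_1$ is closed under this multiplication, and the definition of $\Delta$ gives \eqref{eq:stable} for $S_1$.

Let $S\ne0$ satisfy \eqref{eq:stable}, and put
\[ S^\times=(S\otimes A)\cap\bigcap_{i<n}\operatorname{Ker}(\id_W\otimes e_{i,n+1}). \]
Carry the $n$-th strand to the left, behind the strands $1,\dots,n-1$.
This identifies $S$ with a subobject $S'$ of $(W\otimes A)\otimes U_{n-1}$, and it identifies $S^\times$ with $(S')^+$.
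Hence $\delta(S^\times)\le\rho_{n-1}\delta(S)$.

On the other hand, $S^\times$ contains $S^+$.
It also contains $\Delta_n(S)$, by \eqref{eq:stable} and the identity $e_{i,n+1}\circ\Delta_n=\Delta_n\circ e_{i,n}$, which is obtained by sliding the end of the rung down through the vertex.
The morphism $e_{n,n+1}$ is $\Delta\circ m$ on the last two strands.
It vanishes on $S^+$, and since $h=\id$ it is the identity on $\Delta_n(S)\cong S$.
Therefore
\[ \delta(S^+)+\delta(S)\le\delta(S^\times)\le\rho_{n-1}\delta(S). \]
This proves \eqref{eq:drop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:envelope}, and then apply Proposition~\ref{prop:simple} to each component of $H$.
The resulting simple algebras have trivial twist, being subquotients of $F(1)$.
By Theorem~\ref{thm:vanishing} we may discard those with $h=0$ or $\varepsilon\circ\eta=0$.
Let $A_1,\dots,A_s$ be the others, and $h_1,\dots,h_s$ their handle scalars.
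We rescale them as in Remark~\ref{rem:scale}.
They become connected \'etale algebras in $\cB$, and \eqref{eq:main} holds.
We may assume $s>0$.
The direct product $B=A_1\oplus\dots\oplus A_s$ has $h=\id$ and $\dim B\le N$.

Apply Proposition~\ref{prop:depth} to $B$ with $\delta=\dim$.
The matrix coefficients of all the comodules $B^{\otimes n}$ lie in the span of those with $n\le N$.
As $B$ is self-dual, this span is a finite-dimensional Hopf subalgebra of $L$.
Its dual is the ribbon Hopf algebra required in Part~3.

Let $\cF$ be the semisimplification of the category of direct sums of summands of the $B^{\otimes n}$.
The quotient functor is braided and preserves the values of closed diagrams.
Each $A_i$ remains connected \'etale, because $\varepsilon\circ\eta\ne0$ shows that its unit is not negligible.

We show that $\cF$ has finitely many simple objects.
Let $M_{XY}$ be the multiplicity of $Y$ in $B\otimes X$, for simple $X,Y\in\cF$.
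This matrix is symmetric, and its graph is connected and locally finite.
The dimensions of the indecomposable comodules representing the simple objects satisfy $\sum_YM_{XY}\dim Y\le N\dim X$.
By the Schur test, $M$ has norm at most $N$ on $\ell^2$.
With $\lambda=N+1$, the matrix $\Gamma=\sum_{n\ge0}\lambda^{-n-1}M^n$ therefore has finite positive entries, and $M\Gamma=\lambda\Gamma-1$.
In particular $\Gamma_{YZ}\le\lambda\Gamma_{XZ}$ when $M_{XY}\ne0$.

Suppose that $Z_1,Z_2,\dots$ are distinct simple objects.
For each $X$, the ratios $\Gamma_{XZ_j}/\Gamma_{\one Z_j}$ are bounded above and away from zero.
Along a subsequence they converge for every $X$, and the limit is a positive function $\delta$ with $M\delta=\lambda\delta$.
Extend it additively to $\cF$.
By Proposition~\ref{prop:depth}, every simple object occurs in some $B^{\otimes n}$ with $n\le\lambda$.
This is a contradiction, so $\cF$ is a fusion category.

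Finally, $\FPdim B=\|M\|\le N$.
Proposition~\ref{prop:depth} with $\delta=\FPdim$ shows that every simple object occurs in $B^{\otimes N}$, since $B$ contains $\one$.
Hence $\FPdim\cF\le N^{2N}$.
\end{proof}

\section{Rigidity of the invariants}

In this section $k$ has characteristic zero.
We use three consequences of Ocneanu rigidity~\cite[Section~2]{ENO}.
There are finitely many fusion categories with a given Grothendieck ring.
Each of them has finitely many braidings, and finitely many indecomposable semisimple module categories.

\begin{theorem}\label{thm:rigid}
For every $N$ there is a finite set $\Sigma_N$ of invariants of handlebody-knots, with values algebraic over $\mathbb{Q}$, which has the following property.
For every representation $F$ of dimension at most $N$ there are $Z_1,\dots,Z_s\in\Sigma_N$, with $s\le N$, and non-zero $h_1,\dots,h_s\in k$, such that
\[ F(H)=\sum_{i=1}^sh_i^{\,g-1}Z_i(H) \]
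for all handlebody-knots $H$ of genus $g\ge2$.
Each $Z\in\Sigma_N$ satisfies $Z(H\#O)=Z(H)$.
\end{theorem}

\begin{proof}
Let $\Sigma_N$ consist of the invariants $\langle\,\cdot\,;A\rangle$, where $A$ is a connected \'etale algebra in a braided fusion category of Frobenius--Perron dimension at most $N^{2N}$.
The formula holds by Theorem~\ref{thm:main}.

The bound on the dimension bounds the rank and the fusion coefficients, so only finitely many braided categories occur.
In each of them, $A$ is the internal endomorphism algebra of a simple object of an indecomposable semisimple module category, namely of $A$ in its own category of modules.
This leaves finitely many algebras.
The form $\ev=\varepsilon\circ m$ is determined by the algebra, because $\dim\Hom(A,\one)=1$ and $h=\id$.
Hence $\Sigma_N$ is finite.

The automorphism group of the field $k$ permutes $\Sigma_N$.
So every value $Z(H)$ has a finite orbit under this group, and is algebraic.
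\end{proof}

\begin{corollary}\label{cor:noJones}
Let $F$ be a representation of dimension $N$ over $\mathbb{C}(q)$.
\begin{itemize}
\item[(1)] For each $g\ge2$, the values of $F$ on all handlebody-knots of genus $g$ span a complex vector space of dimension at most $N$.
In particular, if they are Laurent polynomials, their degrees are bounded.
\item[(2)] If $F(H\#O)=F(H)$ for all handlebody-knots $H$ of genus at least $2$, then these values do not depend on $q$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:rigid} over the algebraic closure of $\mathbb{C}(q)$.
The values in genus $g$ lie in the complex span of the $h_i^{g-1}$, which proves Part~1.
In Part~2 the sum $\sum_ih_i^{g-1+r}Z_i(H)$ is independent of $r\ge0$.
Distinct geometric sequences are linearly independent, so $F(H)=\sum_{h_i=1}Z_i(H)$.
\end{proof}

Example~\ref{ex:genus-one} shows that Part~1 fails in genus one.

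\section{Handlebody-knots with the same quantum invariants}

We return to arbitrary characteristic.
Two handlebody-knots of the same genus are \textit{stably equivalent} if they become equivalent after the same number of trivial handles is added to each.

\begin{corollary}\label{cor:stable}
Stably equivalent handlebody-knots of genus at least $2$ have the same quantum invariants.
\end{corollary}

\begin{proof}
In \eqref{eq:main}, adding a trivial handle does not change $\langle H;A_i\rangle$.
\end{proof}

\begin{theorem}\label{thm:pair}
There are handlebody-knots $H_1$, $H_2$ of genus $3$ such that no homeomorphism of $S^3$ takes $H_1$ to $H_2$, while $F(H_1)=F(H_2)$ for every representation $F$ of $\cT$ over every field.
\end{theorem}

We need the following standard fact.

\begin{lemma}\label{lem:disk}
Let $M_0$ be a compact orientable irreducible $3$-manifold whose boundary is connected, incompressible and of positive genus.
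Let $M$ be obtained by attaching an orientable $1$-handle to $M_0$.
Then every non-separating disk properly embedded in $M$ is isotopic to the cocore $D$.
\end{lemma}

\begin{proof}
Let $D'$ be such a disk, with $|\partial D\cap\partial D'|$ minimal and with no circles in $D\cap D'$.
Cut $M$ along $D$, leaving two disks $D_\pm\subset\partial M_0$.
If $D\cap D'\ne\emptyset$, an outermost subdisk of $D'$ gives an arc of $\partial D'$ with both ends on, say, $D_+$.
By incompressibility this arc cuts off a disk from $\partial M_0\setminus\operatorname{int}D_+$, and by minimality that disk contains $D_-$.
Again by minimality, every arc of $\partial D'$ leaving $D_-$ ends on $D_+$.
Then $\partial D'$ meets $\partial D_+$ in more points than $\partial D_-$, which is impossible.

So $D'$ is disjoint from $D$, and $\partial D'$ bounds a disk in $\partial M_0$.
This disk contains exactly one of $D_\pm$, since $D'$ does not separate.
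By irreducibility $D'$ is parallel to $D$.
\end{proof}

Let $K$ be the $(2,5)$-torus knot, lying on the common boundary of solid tori $V_1$, $V_2$ with union $S^3$.
Let $E$ be its exterior, with a base point on $\partial E\cap\partial V_1$.
Then
\[ \pi_1(E)=\langle x,y\mid x^5=y^2\rangle, \]
where $x$ and $y$ are the cores of $V_1$ and $V_2$.
Let $\tau_i$ be the arc in $E$ which runs from $\partial E$ straight to the core of $V_i$, goes once around it, and comes straight back.
Both are unknotting tunnels, that is, their exteriors in $E$ are handlebodies of genus $2$; see~\cite{BRZ}.

\begin{lemma}\label{lem:tunnels}
No homeomorphism of $E$ takes $\tau_1$ to an arc which is homotopic to $\tau_2$ through paths with ends on $\partial E$.
\end{lemma}

\begin{proof}
The quotient of $\pi_1(E)$ by its center is $Q=\langle x\rangle*\langle y\rangle=\mathbb{Z}/5*\mathbb{Z}/2$.
The image of $\pi_1(\partial E)$ in $Q$ is generated by the image $ay$ of a meridian, where $a=x^{\pm2}$.
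Note that $x=a^{\mp2}$.
Let $\ell$ be the axis of $ay$ in the Bass--Serre tree of $Q$.

An arc with ends on $\partial E$ determines a double coset $\langle ay\rangle g\langle ay\rangle$, up to inversion.
The number of edges of $\ell\cap g\ell$ depends only on the homotopy class of the arc.
It is also preserved by homeomorphisms of $E$.
Indeed, every automorphism of $Q$ is an inner automorphism composed with automorphisms of the two factors, and so it acts on the tree.

Let $e$ be the edge joining the vertices fixed by $x$ and $y$.
At the vertex fixed by $y$, both $\ell$ and $y\ell$ contain the edges $e$ and $ye$.
So the number is positive for $\tau_2$.
At the vertex fixed by $x$, the line $\ell$ contains $e$ and $ae$, while $x\ell$ contains $xe$ and $xae$.
These four edges are distinct.
So the two lines meet in a single point, and the number is zero for $\tau_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
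Write $\nu$ for regular neighborhoods.
By a theorem of Myers~\cite{Myers93}, the solid torus $\nu(K)$ contains a properly embedded arc $\gamma$ whose exterior $E_0$ in $\nu(K)$ is irreducible and has incompressible boundary.
We keep the ends of $\gamma$ away from those of $\tau_1$ and $\tau_2$.
Put
\[ W=E\cup\nu(\gamma)=\overline{S^3\setminus E_0},\qquad
H_i=\overline{W\setminus\nu(\tau_i)}\quad(i=1,2). \]
Each $H_i$ is a handlebody of genus $2$ with a $1$-handle attached, so it is a handlebody-knot of genus $3$.
Its exterior is $E_0\cup\nu(\tau_i)$.

Push $H_i$ into the interior of $W$.
Its boundary becomes a Heegaard surface of $W$, with the compression body $(\partial W\times[0,1])\cup\nu(\tau_i)$ on the other side.
By the Reidemeister--Singer theorem, two Heegaard splittings inducing the same partition of the boundary become isotopic after stabilization.
A stabilization adds a trivial handle to $H_i$.
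Thus $H_1$ and $H_2$ are stably equivalent.
Corollary~\ref{cor:stable}, applied over an algebraic closure, gives $F(H_1)=F(H_2)$ for every $F$.

Suppose that a homeomorphism $f$ of $S^3$ takes $H_1$ to $H_2$.
By Lemma~\ref{lem:disk} for the exteriors, we may assume that it takes the $1$-handle $\nu(\tau_1)$ to $\nu(\tau_2)$, core to core, and $E_0$ to itself.
It then restricts to a homeomorphism of $W$ taking $\tau_1$ to $\tau_2$.
By Lemma~\ref{lem:disk} for $W=E\cup\nu(\gamma)$, this restriction is isotopic to a homeomorphism $f'$ of $W$ which preserves $E$.
So the arcs $f'(\tau_1)$ and $\tau_2$ lie in $E$ and are properly isotopic in $W$.

Collapsing $\nu(\gamma)$ into a disk in $\partial E$ which contains both attaching disks gives a map $(W,\partial W)\to(E,\partial E)$ equal to the identity on $E$.
Hence $f'(\tau_1)$ and $\tau_2$ are homotopic in $E$ through paths with ends on $\partial E$.
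This contradicts Lemma~\ref{lem:tunnels}.
\end{proof}

\begin{remark}
Our results concern the values of functors on closed handlebody-links.
They cover the invariant $v_A$ of \cite{IshiiMasuoka} when the Hopf algebra $A$ is cosemisimple, since then $v_A=F_A$.
We have not treated invariants defined by cutting a handlebody-link open or by modified traces, nor targets which admit no monoidal functor to vector spaces.
\end{remark}

\end{document}
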